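\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,times,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}{Condition}
\def\A{\mathbf A}\def\B{\mathbf B}\def\C{\mathbf C}\def\F{\mathbf F}
\def\G{\mathbf G}\def\H{\mathbf H}\def\I{\mathbf I}\def\K{\mathbf K}
\def\M{\mathbf M}\def\O{\mathbf O}\def\P{\mathbf P}\def\Q{\mathbf Q}
\def\Rb{\mathbf R}\def\S{\mathbf S}\def\T{\mathbf T}\def\U{\mathbf U}
\def\V{\mathbf V}\def\W{\mathbf W}\def\X{\mathbf X}\def\Y{\mathbf Y}
\def\Z{\mathbf Z}\def\Sig{\mathbf\Sigma}\def\Gam{\mathbf\Gamma}\def\Xib{\mathbf\Xi}
\def\a{\mathbf a}\def\b{\mathbf b}\def\e{\mathbf e}\def\g{\mathbf g}
\def\h{\mathbf h}\def\rb{\mathbf r}\def\u{\mathbf u}\def\v{\mathbf v}
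\def\w{\mathbf w}\def\x{\mathbf x}\def\y{\mathbf y}\def\z{\mathbf z}
\def\E{\mathbb E}\def\R{\mathbb R}\def\Ec{\mathcal E}\def\Oc{\mathcal O}\def\Dc{\mathcal D}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\nnz}{nnz}
\DeclareMathOperator{\gap}{gap}

\title{The optimal inversion bias of sparse sketches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\A$ be a tall $n\times d$ matrix and $\S$ a random $m\times n$ sketch. Derezi\'nski, Liao, Dobriban and Mahoney showed that, for sub-gaussian and leverage score sparsified (LESS) sketches, a rescaling of $(\A^\top\S^\top\S\A)^{-1}$ estimates $(\A^\top\A)^{-1}$ with relative bias $O(\sqrt d/m)$. We determine the true rate. For their sketches it is $\Theta(1/m)$, so size $m=O(d+1/\epsilon)$ gives bias $\epsilon$, in place of $O(d\log d+\sqrt d/\epsilon)$. For LESS embeddings with $s$ independently signed samples per row it is $\Theta(d/(ms))$, up to a term exponentially small in $m$, whenever $m\ge(1+\Omega(1))d$ and $ms\ge Cd\log d$. More precisely, if the leverage scores are known to relative error $\eta$, the worst-case bias under the best rescaling is $\Theta(\eta\frac{d}{ms}+(\frac{d}{ms})^2)$. We also prove their conjectured lower bound for oblivious sparse embeddings with independent entries, and we improve the bias bound for sketched least squares. The proofs rest on a comparison of one row of the sketch with a Gaussian row, and on an Edgeworth expansion whose remainder is controlled in operator norm.
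\end{abstract}

\section{Introduction}

A sketch replaces a large data matrix by a few random combinations of its rows. When many machines sketch the same data independently, averaging their answers removes the random part of the error and leaves the systematic part. If the answer involves a matrix inverse, this systematic part is called \emph{inversion bias} \cite{DLDM}. For a Gaussian sketch a scalar correction removes it exactly, but Gaussian sketches are expensive to apply. In this paper we find how much bias is incurred by using a sparse sketch instead.

\subsection{Overview}

Let $\A\in\R^{n\times d}$ have rank $d$, and let $\S\in\R^{m\times n}$ satisfy $\E[\S^\top\S]=\I$. We estimate $(\A^\top\A)^{-1}$ by $(\gamma\A^\top\S^\top\S\A)^{-1}$ for a scalar $\gamma$. Derezi\'nski, Liao, Dobriban and Mahoney \cite{DLDM} introduced LESS embeddings, in which each row of $\S$ mixes $s=d$ leverage score samples. Their main theorem bounds the bias by $O(\sqrt d/m)$ for $m\ge Cd\log d$. Garg, Tan and Derezi\'nski \cite{GTD} extended this to $\tilde O((1+\sqrt{d/s})\sqrt d/m)$ for general $s$, which is the best bound for LESS that we know of. The lower bound $\Omega(d/m)$ of \cite{DLDM} covers only $s=1$. This leaves the following question.
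\begin{quote}
How many rows, and how many non-zeros, does a sketch need to have bias $\epsilon$?
\end{quote}

\textbf{The bias is governed by the number of non-zeros.}
We show that the bias is $O(d/N)$, where $N=ms$ is the total number of samples (Theorem~\ref{t:main}). The bound has no logarithmic factors, and it holds down to $m=(1+\theta)d$ for any fixed $\theta>0$. At $m=O(d)$, the earlier bounds require $s=\tilde\Omega(1/\epsilon^2)$ and stop at $\epsilon\approx1/\sqrt d$. Ours requires $s=O(1/\epsilon+\log d)$ and continues until $\epsilon$ is exponentially small in $d$. For the sketches considered in \cite{DLDM}, the bias is $O(1/m)$.

\textbf{The rates are optimal.}
We compute the leading term of the bias (Theorem~\ref{t:expansion}) and deduce matching lower bounds. With exact leverage scores the leading term can be scaled away, and the rate becomes $\Theta(d^2/N^2)$ (Theorem~\ref{t:sharp}). For oblivious embeddings with independent entries and $\zeta$ expected non-zeros per column, the rate is $\Theta(1/\zeta)$ (Theorem~\ref{t:lower}). A lower bound for this sketch was conjectured in \cite[Appendix C.3]{DLDM}.

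\subsection{Related work}

\paragraph{Bias correction.}
LESS embeddings with other sparsity levels appear in \cite{NLESS,Der,GTD}. For row sampling, Niu, Liao, Ling and Mahoney \cite{NLLM} obtain bias $\tilde O((d/m)^{3/2})$ by reweighting each row according to its exact leverage score, and \cite{NGDL} extends this to least squares. When the sampling also uses the exact scores, their correction is a scalar. In that case Theorem~\ref{t:sharp} gives the sharp exponent $2$. Determinantal sampling \cite{DM} and bootstrap or jackknife corrections \cite{LS} reduce bias by using dependent rows or a different estimator. Our lower bounds do not apply to them.

\paragraph{Random matrix theory.}
The proofs in \cite{DLDM,GTD,NLLM} analyze a self-consistent equation for the expected inverse. We keep their use of rank-one updates, but replace the equation by Lindeberg's exchange method, which Chatterjee \cite{Cha} applied to resolvents. Brailovskaya and van Handel \cite{BvH} use cumulant expansions to compare general sums of independent matrices with Gaussian ones. The product estimate in our Lemma~\ref{l:rows} is in the spirit of Buchholz's proof of the non-commutative Khintchine inequality \cite{Buc}.

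\paragraph{Sketching.}
Sparse subspace embeddings with $(1+\theta)d$ rows and polylogarithmic sparsity were obtained in \cite{CDDR}. For $m\ge Cd$, Tropp \cite{Tro25} bounds the smallest singular value with logarithmic sparsity, and two-sided bounds appear in \cite{Hei}. We need only a lower bound, but with $(1+\theta)d$ rows and logarithmic sparsity at once. We prove it by modifying the barrier method of Batson, Spielman and Srivastava \cite{BSS}, in the randomized form of \cite{SV,Yas}.

\section{Dense sub-gaussian sketches have inversion bias $O(1/m)$}

Throughout, we fix $\theta\in(0,1]$ and assume that
\[
m\ge(1+\theta)d,\qquad\text{and we set}\qquad \gamma=\frac m{m-d-1}.
\]
The constants $C,c>0$, and those in $O(\cdot)$, depend only on $\theta$ and on the other $O(1)$ constants of the statement. In a hypothesis, $C$ is sufficiently large. We discard zero rows of $\A$ and put $\U=\A(\A^\top\A)^{-1/2}$ and $\P=\U\U^\top$. The rows of $\U$ are $\u_i^\top$, and $l_i=\|\u_i\|^2$ are the leverage scores.

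For a Gaussian sketch, $(\gamma\A^\top\S^\top\S\A)^{-1}$ has mean exactly $(\A^\top\A)^{-1}$. Other sketches may be singular with small probability, so we use the following notion. We write $\tilde\C\approx_\epsilon\C$ for $\C/(1+\epsilon)\preceq\tilde\C\preceq(1+\epsilon)\C$.

\begin{definition}[\cite{DLDM}]\label{d:unbiased}
A random p.s.d.\ matrix $\tilde\C$ is $(\epsilon,\delta)$-unbiased for $\C$ if some event $\Ec$ of probability at least $1-\delta$ satisfies $\E[\tilde\C\mid\Ec]\approx_\epsilon\C$, and $\tilde\C\preceq O(1)\cdot\C$ on $\Ec$.
\end{definition}

The second requirement explains the role of $\theta$: as $m/d\to1$ it fails even for Gaussian sketches.

\begin{proposition}[Sub-gaussian sketches]\label{p:dense}
Let $\sqrt m\,\S$ have i.i.d.\ $O(1)$-sub-gaussian entries with mean zero and unit variance, and let $\epsilon,\delta\in(0,1)$. If $m\ge C(1/\epsilon+\log(1/\delta))$, then $(\gamma\A^\top\S^\top\S\A)^{-1}$ is $(\epsilon,\delta)$-unbiased for $(\A^\top\A)^{-1}$.
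\end{proposition}

This improves the bias bound of \cite{DLDM} by a factor of $\sqrt d$, and it is optimal by Theorem~\ref{t:lower}.

\section{Main results: The exact rate for LESS embeddings}

\begin{definition}[LESS embeddings]\label{d:less}
Let $(p_1,\dots,p_n)$ be a distribution with $l_i/p_i\le\rho d$ for all $i$, and let $i_1,i_2,\dots$ be i.i.d.\ samples from it. The rows of $\S$ are i.i.d.\ copies of $\x^\top/\sqrt m$, where $\x$ is one of the following.
\begin{itemize}
\item \underline{Original LESS} \cite{DLDM}: $x_i=r_i\sqrt{b_i/(dp_i)}$. Here $b_i$ counts the occurrences of $i$ among $i_1,\dots,i_d$, the $r_i$ are i.i.d.\ $O(1)$-sub-gaussian with mean zero and unit variance, and $\rho=O(1)$.
\item \underline{$s$-LESS} (see \cite{Der}): $\x=\sum_{t=1}^s r_t\e_{i_t}/\sqrt{sp_{i_t}}$, with independent random signs $r_t$. We write $N=ms$.
\end{itemize}
\end{definition}

\begin{theorem}[Near-unbiasedness of LESS]\label{t:main}
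Let $\epsilon,\delta\in(0,1)$. The matrix $(\gamma\A^\top\S^\top\S\A)^{-1}$ is $(\epsilon,\delta)$-unbiased for $(\A^\top\A)^{-1}$ in each of these cases:
\begin{enumerate}
\item[(a)] $\S$ is an original LESS embedding and $m\ge C(1/\epsilon+\log(1/\delta))$;
\item[(b)] $\S$ is an $s$-LESS embedding, $m\ge C\log\frac2{\epsilon\delta}$, and $N\ge C\rho d\big(\frac1\epsilon+\log\frac{2d}\delta\big)$.
\end{enumerate}
\end{theorem}

Part (a) remains true with the scaling $\frac m{m-d}$ of \cite{DLDM}, which differs from $\gamma$ by a factor $1+O(1/m)$. In part (b), the term $d\log d$ is needed for invertibility alone, by the coupon collector bound for $\A=\I$.

\begin{remark}[Time complexity]
A distribution with $\rho=O(1)$ can be found once, in time $O(\nnz(\A)\log n+d^3\log d)$ \cite{DLDM}. After that, each sketch $\S\A$ in part (b) costs $O(Nd)=O(d^2/\epsilon+d^2\log(2d/\delta))$ and has $O(d+\log\frac1{\epsilon\delta})$ rows. The corresponding cost in \cite{DLDM} is $O(d^{2.5}/\epsilon+d^3\log(d/\delta))$.
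\end{remark}

\begin{corollary}[Averaging]\label{c:average}
Let $q\ge C\epsilon^{-2}\log(2d/\delta)$, and let $\S_1,\dots,\S_q$ be independent sketches that satisfy Theorem~\ref{t:main} with parameters $(\frac\epsilon4,\frac\delta{2q})$. With probability $1-\delta$, we have $\frac1q\sum_i(\gamma\A^\top\S_i^\top\S_i\A)^{-1}\approx_\epsilon(\A^\top\A)^{-1}$.
\end{corollary}

The next result shows that $d/N$ is the right rate for constant-factor leverage score estimates. It also gives the exact benefit of better estimates.

\begin{theorem}[Sharp rate]\label{t:sharp}
Let $d\ge3$, $\eta\in[0,1]$, $N\ge Cd\log d$ and $m\ge C\log(N/d)$. Put
\[
\epsilon_*=\eta\,\frac dN+\frac{d^2}{N^2},\qquad \gamma_s=\gamma\Big(1-\frac2{s(m+2)}\Big).
\]
Consider $s$-LESS embeddings with $p_i\approx_\eta l_i/d$ for all $i$.
\begin{enumerate}
\item[(a)] For every $\A$ and every such embedding, $(\gamma_s\A^\top\S^\top\S\A)^{-1}$ is $(O(\epsilon_*),e^{-c\min\{m,N/d\}})$-unbiased for $(\A^\top\A)^{-1}$.
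\item[(b)] For some $\A$ and some such embedding, there is no $\gamma'>0$ for which $(\gamma'\A^\top\S^\top\S\A)^{-1}$ is $(c\epsilon_*,c\epsilon_*)$-unbiased.
\end{enumerate}
\end{theorem}

In the \emph{oblivious sparse embedding} with parameter $\zeta$, the entries of $\S$ are i.i.d., equal to a random sign times $\zeta^{-1/2}$ with probability $\zeta/m$, and zero otherwise.

\begin{theorem}[Lower bounds for other sketches]\label{t:lower}
Let $d\ge2$ and $m\ge C$. In each case below, there is an $\A$ for which no matrix $(\gamma'\A^\top\S^\top\S\A)^{-1}$ with $\gamma'>0$ is $(c\epsilon_*,c\epsilon_*)$-unbiased for $(\A^\top\A)^{-1}$:
\begin{enumerate}
\item[(a)] the dense random sign sketch, with $\epsilon_*=1/m$;
\item[(b)] original LESS with Gaussian $r_i$ and suitable $p_i\approx_1 l_i/d$, with $\epsilon_*=1/m$;
\item[(c)] the oblivious sparse embedding with $C\log d\le\zeta\le m/4$, with $\epsilon_*=1/\zeta$.
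\end{enumerate}
\end{theorem}

All three bounds are tight (for (c), see Section~\ref{s:spread}). In particular, at the usual sparsity $\zeta=\Theta(\log d)$, the oblivious embedding has worst-case bias $\Theta(1/\log d)$ however many rows it has.

\section{Our techniques: One structural condition for near-unbiasedness}

The framework of \cite{DLDM} assumes a subspace embedding and a variance bound for quadratic forms. We use a single condition on one row. For a random vector $\x\in\R^n$ and a p.s.d.\ matrix $\B$, define
\[
\Phi_\x(\B)=\E\Big[\frac{\x\x^\top}{1+\x^\top\B\x}\Big].
\]
By the Sherman--Morrison formula, this matrix determines the expected effect on the inverse of adding one row to the sketch. Let $\g\in\R^n$ be standard Gaussian.

\begin{condition}[Gaussian comparison]\label{cond}
The vector $\x$ satisfies this condition with $\kappa\ge0$ if $\E[\x\x^\top]=\I$ and
\[
\|\Phi_\x(\B)-\Phi_\g(\B)\|\le\kappa\|\B\|(1+\tr\B)\quad\text{for all p.s.d.\ }\B=\P\B\P .
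\]
\end{condition}

\begin{theorem}[Structural theorem]\label{t:structural}
Let $\S$ have i.i.d.\ rows $\x^\top/\sqrt m$, where $\x$ satisfies Condition~\ref{cond}, and let $m\ge C(1+\kappa\log2d)$. Then the event $\Ec=\{\U^\top\S^\top\S\U\succeq c\I\}$ has probability at least $1-e^{-cm/(1+\kappa)}$, and
\[
\bar\Q:=\E\big[(\gamma\U^\top\S^\top\S\U)^{-1}\mid\Ec\big]\quad\text{satisfies}\quad\|\bar\Q-\I\|=O(\kappa/m+e^{-cm}).
\]
\end{theorem}

Conjugating by $(\A^\top\A)^{-1/2}$ turns this into a statement of the form in Definition~\ref{d:unbiased}. Since $\kappa$ measures a distance from the Gaussian, it can be much smaller than $1$, and this is why the bias can be smaller than $1/m$.

The proof exchanges the rows for Gaussian rows one at a time, at a cost of $O(\kappa/m^2)$ each. We add an exponentially small ridge term during the exchange, so that no conditioning is needed and the rows stay independent. The following lemma controls the intermediate matrices. Its hypothesis follows from Condition~\ref{cond}.

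\begin{lemma}[Smallest eigenvalue]\label{l:min}
Let $\alpha\ge1$, and let $\z_1,\dots,\z_m\in\R^d$ be independent, with $\E[\z_j\z_j^\top]=\I$ and
\begin{equation}\label{e:moment}
\E[(\z_j^\top\B\z_j)\,\z_j\z_j^\top]\preceq(\tr\B+\alpha\|\B\|)\,\I\quad\text{for all p.s.d.\ }\B .
\end{equation}
Then $\sum_j\z_j\z_j^\top\succeq cm\I$ with probability at least $1-Cd\,e^{-cm/\alpha}$.
\end{lemma}

\section{The Gaussian comparison inequality and the leading term}\label{s:spread}

We verify Condition~\ref{cond} for two families of rows. The first requires no symmetry of the entries.

\begin{lemma}\label{l:original}
Rows of sub-gaussian sketches and of original LESS embeddings, scaled by $\sqrt m$, satisfy Condition~\ref{cond} with $\kappa=O(1)$.
\end{lemma}

The second family consists of sums whose terms are short after projection onto the span of $\A$. Call $\x$ \emph{$\kappa$-spread} if $\E[\x\x^\top]=\I$ and $\x=\sum_{t=1}^T\y_t$ with $\y_t=r_t\v_t$, where all the $r_t$ and $\v_t$ are independent, each $r_t$ is symmetric and $O(1)$-sub-gaussian with unit variance, and $\|\P\v_t\|^2\le\kappa$ almost surely.

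\begin{theorem}[Comparison and expansion]\label{t:expansion}
Let $\x$ be $\kappa$-spread.
\begin{enumerate}
\item[(a)] It satisfies Condition~\ref{cond} with parameter $O(\kappa)$.
\item[(b)] If $m\ge C(1+\kappa\log2d)$, then in operator norm
\[
\bar\Q=\I+\frac{\K}{m+2}+O\Big(\frac{\kappa^2}{m^2}+e^{-cm}\Big),\qquad
\K=\sum_t\Big(\E[\|\z_t\|^2\z_t\z_t^\top]-(\tr\C_t)\C_t-2\C_t^2\Big),
\]
where $\z_t=\U^\top\y_t$ and $\C_t=\E[\z_t\z_t^\top]$.
\end{enumerate}
\end{theorem}

An $s$-LESS row is $(\rho d/s)$-spread, and stays so if its signs are replaced by Gaussians. It has $\C_t=\I/s$, so
\begin{equation}\label{e:Kless}
\K=\frac1s\Big(\E[r_1^4]\sum_i\frac{l_i}{p_i}\u_i\u_i^\top-(d+2)\I\Big).
\end{equation}
A row with independent entries, equal to a random sign times $\pi_i^{-1/2}$ with probability $\pi_i$ and zero otherwise, is $\kappa$-spread with
\begin{equation}\label{e:Kind}
\kappa=\max_i\frac{l_i}{\pi_i},\qquad \K=\sum_i\Big(\frac1{\pi_i}-3\Big)l_i\u_i\u_i^\top .
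\end{equation}
The LESS variant of \cite{GTD} has $\pi_i\ge\min\{1,sl_i/d\}$, so its bias is $O((1+d/s)/m)$. The oblivious embedding has $\kappa\le m/\zeta$, so its bias is $O(1/\zeta)$.

\section{Conclusions}

We determined the worst-case inversion bias of sub-gaussian, LESS and i.i.d.\ sparse sketches, up to constant factors, under scalar corrections. We did not optimize the dependence on $\theta$. Our method needs independent rows, so it does not settle the conjectures of \cite{DLDM} on the randomized Hadamard transform or on embeddings with a fixed number of non-zeros per column.

The same row exchange also applies to sketch-and-solve regression.

\begin{corollary}[Least squares]\label{c:ls}
In the setting of Theorem~\ref{t:structural}, let $\b\in\R^n$ and let $\tilde\w$ minimize $\|\S(\A\w-\b)\|$. Then
\[
\big\|\A\,\E[\tilde\w\mid\Ec]-\b\big\|^2\le\big(1+O(\kappa^2/m^2+e^{-cm})\big)\min_\w\|\A\w-\b\|^2 .
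\]
\end{corollary}

For LESS with $s\le d$ and $\rho=O(1)$, the excess is $O(\frac{d^2}{m^2s^2})$, compared with $\tilde O(\frac{d^2}{m^2s})$ in \cite{GTD}. With $s$-LESS, the cost of forming a sketch with excess $\epsilon$ is $\tilde O(d^2/\sqrt\epsilon)$, down from $\tilde O(d^2/\epsilon)$.

\appendix

\section{Preliminaries}

For matrices, $\|\cdot\|$ and $O(\cdot)$ refer to the operator norm. We use the following standard facts.

\emph{Sherman--Morrison.} If $\Q\succ0$, then $(\Q^{-1}+\z\z^\top)^{-1}=\Q-\Q\z\z^\top\Q/(1+\z^\top\Q\z)$.

\emph{Matrix Freedman} \cite[Theorem 1.2]{Tro11}. Let $\X_j$ be symmetric $k\times k$ martingale differences with $\lambda_{\max}(\X_j)\le R$ and $\|\sum_j\E_{j-1}\X_j^2\|\le v$ almost surely. Then $\Pr\{\lambda_{\max}(\sum_j\X_j)\ge t\}\le k\exp(-\frac{t^2/2}{v+Rt/3})$.

\emph{Gaussian inverse moments} \cite[Proposition 10.4]{HMT}. Let $\G\in\R^{m\times d}$ have i.i.d.\ $\mathcal N(0,1/m)$ entries, with $m\ge d+4$. Then $\Pr\{\|\G^\dagger\|\ge\frac{em}{m-d+1}t\}\le t^{-(m-d+1)}$ for $t\ge1$. Hence, for fixed $L$ and $m\ge C$,
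\begin{equation}\label{e:gauss}
\E\|(\G^\top\G)^{-1}\|^L=O(1),
\end{equation}
and the same holds after deleting up to three rows.

\emph{Moment bounds.} For fixed vectors $\w_t$ and random signs $r_t$, the Khintchine--Kahane inequality gives $\E\|\sum r_t\w_t\|^{2k}\le C_k(\sum\|\w_t\|^2)^k$. If $\rb$ has independent standardized $O(1)$-sub-gaussian entries, then $\E(\h^\top\rb)^4=O(\|\h\|^4)$, and $\E(\rb^\top\F\rb-\tr\F)^4=O(\|\F\|_F^4)$ by the Hanson--Wright inequality \cite{RV}.

\section{The structural condition implies small inversion bias}

\subsection{Proof of Theorem \ref{t:structural}}\label{a:structural}

For p.s.d.\ $\B=\P\B\P$, the matrix $(\I-\Phi_\x(t\B))/t$ increases to $\E[(\x^\top\B\x)\x\x^\top]$ as $t\downarrow0$. For $\g$ this limit is $(\tr\B)\I+2\B$. So Condition~\ref{cond} implies that $\U^\top\x$ satisfies \eqref{e:moment} with $\alpha=\kappa+2$, as does $\U^\top\g$.

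A \emph{hybrid} is a matrix $\M=\U^\top\S'^\top\S'\U$, where $\S'$ has between $m-3$ and $m$ independent rows, each distributed as $\x^\top/\sqrt m$ or as $\g^\top/\sqrt m$. Our assumptions give $m-3\ge(1+\theta/2)d$, and they make $m/\alpha$ at least a large multiple of $\log2d$. By Lemma~\ref{l:min}, every hybrid satisfies
\[
\Pr\{\M\not\succeq c\I\}\le\delta_0:=e^{-cm/(1+\kappa)}\le\tfrac12 .
\]
This proves the claim about $\Ec$. Fix a large absolute constant $L$ and set $\lambda=\delta_0^{1/L}$. Then
\begin{equation}\label{e:ridge}
\E\|(\lambda\I+\M)^{-1}\|^L\le c^{-L}+\delta_0\lambda^{-L}=O(1),\qquad \delta_0\le\lambda=O\big((\kappa/m)^3+e^{-c'm}\big).
\end{equation}

Let $\M_k$ be the hybrid with $k$ rows of the first kind and $m-k$ Gaussian rows, and put $\H_k=\E(\lambda\I+\M_k)^{-1}$. On $\Ec$ the ridge changes $\M_m^{-1}$ by $O(\lambda)$. The complement of $\Ec$ contributes at most $\delta_0/\lambda\le\lambda$ to $\H_m$. Using also \eqref{e:gauss} and $\E\M_0^{-1}=\gamma\I$, we get
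\begin{equation}\label{e:ends}
\H_m=\gamma\bar\Q+O(\lambda),\qquad \H_0=\gamma\I+O(\lambda).
\end{equation}
Now let $\M$ be formed from the $m-1$ rows common to $\M_k$ and $\M_{k+1}$. Put $\Q=(\lambda\I+\M)^{-1}$ and $\B=\U\Q\U^\top/m$. Sherman--Morrison gives
\[
\H_{k+1}-\H_k=-\frac1m\E\big[\Q\U^\top(\Phi_\x(\B)-\Phi_\g(\B))\U\Q\big].
\]
Since $\|\B\|=\|\Q\|/m$ and $\tr\B\le\|\Q\|$, this has norm at most $\kappa m^{-2}\E[\|\Q\|^3(1+\|\Q\|)]=O(\kappa/m^2)$. Summing over $k$ and applying \eqref{e:ridge} and \eqref{e:ends} proves the theorem. \qed

\subsection{Proof of Lemma \ref{l:min}}

We may assume $m\ge C_0\alpha$ for a large constant $C_0$, since otherwise the claim is vacuous. For p.s.d.\ $\B$ and $\C$, Cauchy--Schwarz and \eqref{e:moment} give
\begin{equation}\label{e:cs}
\E\,\frac{\z_j^\top\C\z_j}{1+\z_j^\top\B\z_j}\ge\frac{(\tr\C)^2}{\E[\z_j^\top\C\z_j(1+\z_j^\top\B\z_j)]}\ge\frac{\tr\C}{1+\tr\B+\alpha\|\B\|}.
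\end{equation}
Within this proof, put $\M_j=\sum_{i\le j}\z_i\z_i^\top$ and
\[
\eta=\theta/14,\qquad\phi=2/\eta,\qquad D=\alpha\phi/\eta^2,\qquad m_1=\lceil(1-\eta)m\rceil .
\]
The first $m_1$ vectors will leave only $O(\alpha)$ small eigenvalues, and the other vectors will remove those.

\paragraph{Step 1: a barrier that may discard directions.}
We maintain a subspace $E_j$ and a number $\ell_j$. Let $\Rb_j$ be the inverse of the compression of $\M_j-\ell_j\I$ to $E_j$, extended by zero. We keep this compression positive definite, with
\begin{equation}\label{e:barrier}
\tr\Rb_j+\operatorname{codim}(E_j)/D\le\phi,\qquad\|\Rb_j\|\le1/D .
\end{equation}
Given the first inequality, we can enforce the second by removing from $E_j$ the eigenvectors of $\Rb_j$ with eigenvalue above $1/D$, since each removal lowers the trace by more than $1/D$. We start from $\R^d$ and $\ell_0=-d/\phi$, and prune in this way at the start and after each step.

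At step $j$, write $\Rb=\Rb_{j-1}$ and $\z=\z_j$. Set $\ell_j=\ell_{j-1}+\Delta_j$, where
\[
\Delta_j=(1-\eta)^2\min\{Y,\eta D\},\qquad Y=\frac{\z^\top\Rb^2\z}{(1+\z^\top\Rb\z)\tr\Rb^2}.
\]
(If $E_{j-1}=\{0\}$, set $\Delta_j=1/\phi$.) The shift replaces $\Rb$ by a commuting matrix $\Rb'$ with $\Rb\preceq\Rb'\preceq\Rb/(1-\eta)$. It raises the trace by $\Delta_j\tr\Rb\Rb'\le(1-\eta)Y\tr\Rb^2$. Adding $\z\z^\top$ then lowers the trace by $\z^\top\Rb'^2\z/(1+\z^\top\Rb'\z)\ge(1-\eta)Y\tr\Rb^2$. So \eqref{e:barrier} is maintained.

By \eqref{e:cs}, $\E_{j-1}Y\ge1/(2+\phi)\ge(1-\eta)/\phi$. By \eqref{e:moment}, $\E_{j-1}Y^2\le2\alpha$. Since $\min\{Y,\eta D\}\ge Y-Y^2/(4\eta D)$, we get
\[
\E_{j-1}\Delta_j\ge(1-4\eta)/\phi,\qquad\E_{j-1}\Delta_j^2\le2\alpha .
\]
As $\Delta_j\ge0$, it follows that $\E_{j-1}e^{-u\Delta_j}\le\exp(-u(1-4\eta)/\phi+u^2\alpha)$ for $u>0$. By Markov's inequality, with probability $1-e^{-cm/\alpha}$,
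\[
\ell_{m_1}\ge\frac{(1-5\eta)m_1-d}\phi\ge\frac{\eta^2m}2=:\ell,
\]
where we used $d\le(1-7\eta)m$. Condition on such an outcome. By the min-max theorem, $\M_{m_1}$ has $k\le\phi D=O(\alpha)$ eigenvalues below $\ell$. Assume $k\ge1$, and let the columns of $\V\in\R^{d\times k}$ be the corresponding orthonormal eigenvectors.

\paragraph{Step 2: the discarded directions.}
Put $T=2+2/\eta^2$ and $\sigma=\eta m/(64T)$, so that $\sigma\le\ell/4$. For $j\ge m_1$, let $\Q_j=(\sigma\I+\M_j)^{-1}$ and $\W_j=\sigma\V^\top\Q_j\V$. The $\W_j$ are decreasing and lie between $0$ and $\I$. For $C_0$ large,
\[
1+\tr\Q_j+\alpha\|\Q_j\|\le1+(k+\alpha)/\sigma+d/\ell\le T .
\]
For $j>m_1$, write $\Q=\Q_{j-1}$ and $\Y_j=\W_{j-1}-\W_j=\sigma\V^\top\Q\z_j\z_j^\top\Q\V/(1+\z_j^\top\Q\z_j)$. We apply \eqref{e:cs}, and then \eqref{e:moment} with $\B=\Q\V\V^\top\Q$, to get
\[
\frac{\W_{j-1}^2}{\sigma T}\preceq\frac\sigma T\V^\top\Q^2\V\preceq\E_{j-1}\Y_j\preceq\frac{\I}{\sigma},\qquad
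\E_{j-1}\Y_j^2\preceq(k+\alpha)\V^\top\Q^2\V\preceq\frac{k+\alpha}{\sigma^2}\I .
\]
Matrix Freedman applies to $\E_{j-1}\Y_j-\Y_j$ with $R=1/\sigma$, $v=O(\alpha/m)$ and $t=1$. So, with probability $1-ke^{-cm/\alpha}$,
\[
\frac1{\sigma T}\sum_{j>m_1}\W_{j-1}^2\preceq\I+\sum_{j>m_1}\Y_j\preceq2\I .
\]
A top unit eigenvector $\a$ of $\W_m$ satisfies $\a^\top\W_{j-1}^2\a\ge(\a^\top\W_{j-1}\a)^2\ge\|\W_m\|^2$. The sum has at least $\eta m/2$ terms, so $\|\W_m\|^2\le4\sigma T/(\eta m)=1/16$. The compression of $\sigma\Q_m$ to the orthogonal complement of $\V$ has norm at most $\sigma/\ell\le1/4$. The norm of a p.s.d.\ matrix is at most the sum of the norms of its two diagonal blocks. Hence $\sigma\|\Q_m\|\le1/2$, which means $\M_m\succeq\sigma\I$. \qed

\subsection{Proof of Corollary \ref{c:ls}}

Let $\rb=(\I-\P)\b$, which we may assume is a unit vector. By Pythagoras, the excess loss is $\|\E[\M_m^{-1}\U^\top\S^\top\S\rb\mid\Ec]\|^2$. For a hybrid built from $\S'$, put $\h=\Q\U^\top\S'^\top\S'\rb$, with $\Q$ and $\B$ as in Appendix~\ref{a:structural}. Then $\|\h\|\le\|\Q\|^{1/2}\|\S'\rb\|$ and $\E\|\S'\rb\|^2\le1$. Appending a row $\x^\top/\sqrt m$ changes $\h$ by
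\[
\frac1m\,\Q\U^\top\frac{\x\x^\top}{1+\x^\top\B\x}(\rb-\U\h).
\]
So one exchange changes the mean by at most $\kappa m^{-2}\E[\|\Q\|^2(1+\|\Q\|)(1+\|\h\|)]=O(\kappa/m^2)$. For the Gaussian sketch $\E\h=0$, because $\S'\rb$ is independent of $\S'\U$. Hence $\|\E\h\|=O(\kappa/m)$ for $\S'=\S$. The complement of $\Ec$ contributes at most $(\delta_0/\lambda)^{1/2}\le\lambda$ to this mean, and removing the ridge on $\Ec$ changes it by $O(\lambda)$. Now use \eqref{e:ridge}. \qed

\section{The Gaussian comparison inequality}

In the next two proofs, $\a\in\R^n$ is a unit vector, $\B=\P\B\P$ is p.s.d., $\beta=\|\B\|$ and $\tau=\tr\B$. Note that $\B\preceq\beta\P$ and $\beta\le\tau$.

\subsection{Proof of Theorem \ref{t:expansion}(a)}

Let $\g_t$ be independent centered Gaussian vectors with the covariances of the $\y_t$, so that $\sum_t\g_t$ is standard. For $\y\in\{\y_t,\g_t\}$ and each fixed $j$,
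\begin{equation}\label{e:spread}
\E[\|\P\y\|^{2j}\y\y^\top]\preceq C_j\kappa^j\,\E[\y_t\y_t^\top].
\end{equation}
For $\y_t$ this is immediate. For $\g_t$ it follows from Cauchy--Schwarz, Gaussian moment bounds and $\E\|\P\g_t\|^2\le\kappa$.

Since $0\preceq\Phi\preceq\I$, we may assume $\kappa\beta\le1$. Write $|\y|^2=\y^\top\B\y$ and $f(\v)=(\a^\top\v)^2/(1+|\v|^2)$. Along a line we have $1+|\v+u\y|^2=b^2+|\y|^2(u-u_0)^2$ for some $b\ge1$ and $u_0\in\R$. The reciprocal is $b^{-1}\operatorname{Re}\,(b+\mathrm i|\y|(u-u_0))^{-1}$, so its $k$th derivative in $u$ is at most $k!\,|\y|^k$ in absolute value. By the product rule, for $|u|\le1$,
\[
\Big|\frac{d^4}{du^4}f(\v+u\y)\Big|\le C\Big((\a^\top\y)^2(|\y|^2+|\y|^4)+(\a^\top\v)^2|\y|^4\Big).
\]
Replace $\y_t$ by $\g_t$ one index at a time. The sum $\v$ of the other terms is independent of both, and $\E(\a^\top\v)^2\le1$. The Taylor terms of degree at most three have equal means for $\y_t$ and $\g_t$. By \eqref{e:spread} and $|\y|^2\le\beta\|\P\y\|^2$, the replacement changes $\E f$ by at most $C\kappa\beta\,\E[(\a^\top\y_t)^2+|\y_t|^2]$. These errors sum to $C\kappa\beta(1+\tau)$. \qed

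\subsection{Proof of Lemma \ref{l:original}}

Let $q=\x^\top\B\x$. We will show that
\begin{equation}\label{e:two}
|\E[(q-\tau)(\a^\top\x)^2]|=O(\beta),\qquad\E[(q-\tau)^2(\a^\top\x)^2]=O(\beta\tau).
\end{equation}
The identity $\frac1{1+q}=\frac1{1+\tau}-\frac{q-\tau}{(1+\tau)^2}+\frac{(q-\tau)^2}{(1+\tau)^2(1+q)}$ then gives $\Phi_\x(\B)=\I/(1+\tau)+O(\beta)$. This applies to $\g$ as well, so the lemma follows.

Write $\x=\Xib^{1/2}\rb$. For a dense sketch $\Xib=\I$. For LESS, $\Xib=\sum_{t=1}^d\Xib_t$ with $\Xib_t=\e_{i_t}\e_{i_t}^\top/(dp_{i_t})$. Put $\F=\Xib^{1/2}\B\Xib^{1/2}$, $\h=\Xib^{1/2}\a$, $X=\tr\F$ and $Y=\|\h\|^2$. Direct expansion, and Cauchy--Schwarz with the moment bounds, give
\begin{align*}
\E_\rb[(q-\tau)(\a^\top\x)^2]&=(X-\tau)Y+2\h^\top\F\h+(\E r_1^4-3)\textstyle\sum_iF_{ii}h_i^2,\\
\E_\rb[(q-\tau)^2(\a^\top\x)^2]&\le CZY,\qquad\text{where } Z=(X-\tau)^2+\|\F\|_F^2 .
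\end{align*}
For $\Xib=\I$ this proves \eqref{e:two}. For LESS, we have
\[
\E[\Xib\B\Xib]\preceq\beta\,\E[\Xib\P\Xib]\preceq\beta\big(\P+\diag(l_i/(dp_i))\big)\preceq(1+\rho)\beta\I .
\]
Therefore $\E[\h^\top\F\h]$ and $\E\sum_iF_{ii}h_i^2$ are $O(\beta)$, and $\E\|\F\|_F^2=O(\beta\tau)$.

Next, $X=\sum_tX_t$ and $Y=\sum_tY_t$, where the pairs $(X_t,Y_t)=(\tr\B\Xib_t,\a^\top\Xib_t\a)$ are independent, $0\le X_t\le\rho\beta$, $\E X=\tau$ and $\E Y=1$. Hence $|\operatorname{Cov}(X,Y)|\le\rho\beta$, which gives the first bound in \eqref{e:two}. Also $\operatorname{Var}X\le\rho\beta\tau$, so $\E Z=O(\beta\tau)$. Deleting $\Xib_t$ changes each of $X$ and $\|\F\|_F=\|\B^{1/2}\Xib\B^{1/2}\|_F$ by at most $\rho\beta$, and makes them independent of $Y_t$. Thus $\E[ZY_t]\le C(\E Z+\beta^2)\,\E Y_t$. Summing over $t$ gives the second bound. \qed

\subsection{Proofs of Proposition \ref{p:dense}, Theorem \ref{t:main} and Corollary \ref{c:average}}

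For Proposition~\ref{p:dense} and Theorem~\ref{t:main}(a), apply Theorem~\ref{t:structural} with $\kappa=O(1)$. Its hypothesis holds for all $m\ge C$, because $d\le m$. For Theorem~\ref{t:main}(b), apply it with $\kappa=O(\rho d/s)$.

For the corollary, condition on all $q$ events, which hold together with probability $1-\delta/2$. The matrices $(\gamma\U^\top\S_i^\top\S_i\U)^{-1}$ remain independent, have norm $O(1)$, and have means within $\epsilon/4$ of $\I$. By matrix Freedman, with probability $1-\delta/2$ their average is within $\epsilon/4$ of its mean. \qed

\section{Expansion of the inversion bias}

We prove Theorem~\ref{t:expansion}(b), along with the next term of the expansion. We first expand the law of one row around the Gaussian, then bound the interaction between rows, and finally evaluate the resulting Gaussian integrals.

Put $\varepsilon=\kappa/m\le1$ and $\w_t=\U^\top\y_t/\sqrt m$. Let $\mu_t$ be the law of $\w_t$, let $\Sig_t$ be its covariance, and let $\nu_t=\mathcal N(0,\Sig_t)$. By \eqref{e:spread}, for $\w$ drawn from either law,
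\begin{equation}\label{e:w}
\E[\|\w\|^{2j}\w\w^\top]\preceq C_j\varepsilon^j\Sig_t,\qquad\tr\Sig_t\le\varepsilon,\qquad\sum_t\Sig_t=\I/m,\qquad\sum_t\tr\Sig_t\le1 .
\end{equation}

\subsection{An Edgeworth expansion for one row}

We consider functionals on smooth functions with polynomially bounded derivatives, of the form
\[
\Lambda f=\sum_k\int\partial_{\v_1}\cdots\partial_{\v_k}f(\z)\,d\pi_k(\z,\v_1,\dots,\v_k).
\]
Here the $\v_l\in\R^d$ are unit vectors, the $\pi_k$ are signed measures, and $k\ge0$ is bounded by an absolute constant. Probability laws are examples. The product of two functionals is their convolution, obtained by applying them in $\z$ and $\z'$ to $f(\z+\z')$. It is commutative, and its unit $1$ is evaluation at $0$. Thus $\mu=\prod_t\mu_t$ is the law of a row of $\S\U$, and $\nu=\prod_t\nu_t=\mathcal N(0,\I/m)$.

Put $\Gam=\z\z^\top+\sum_l\v_l\v_l^\top$. We say that $\Lambda$ has \emph{size} $(a,\C)$ if it has a representation such that, for every fixed $p$,
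\[
\sum_k\int(1+\|\z\|)^p\,d|\pi_k|\le C_pa,\qquad\sum_k\int(1+\|\z\|)^p\,\Gam\,d|\pi_k|\preceq C_p\C .
\]
Sizes add under sums. A product of functionals of sizes $(a,\C)$ and $(a',\C')$ has size $(aa',a\C'+a'\C)$, because $1+\|\z+\z'\|\le(1+\|\z\|)(1+\|\z'\|)$ and $(\z+\z')(\z+\z')^\top\preceq2\z\z^\top+2\z'\z'^\top$. We write $\Oc(\varepsilon^r)$ for a functional of size $\varepsilon^r(1,\I/m)$, and $\Oc_t(\varepsilon^r)$ for one of size $\varepsilon^r(\tr\Sig_t,\Sig_t)$, with constants uniform in $t$. By \eqref{e:w},
\begin{equation}\label{e:rules}
\Oc_t(\varepsilon^r)\,\Oc_t(\varepsilon^{r'})=\Oc_t(\varepsilon^{r+r'+1}),\qquad\sum_t\Oc(\varepsilon^r)\,\Oc_t(\varepsilon^{r'})=\Oc(\varepsilon^{r+r'}).
\end{equation}

Let $\mu_t^{(k)}f=\frac1{k!}\E\,\partial_{\w_t}^kf(0)$, and define $\nu_t^{(k)}$ in the same way. Note that $\mu_t^{(2)}=\nu_t^{(2)}$. Put
\[
\Dc_t=\mu_t^{(4)}-\nu_t^{(4)},\quad\Dc_t'=\mu_t^{(6)}-\nu_t^{(6)}-\nu_t^{(2)}\Dc_t,\quad\Dc=\sum_t\Dc_t,\quad\Dc'=\sum_t\Dc_t'+\sum_{t'<t}\Dc_{t'}\Dc_t .
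\]

\begin{lemma}\label{l:edgeworth}
We have $\mu=\nu+\nu\Dc+\nu\Dc'+\Oc(\varepsilon^3)$, where $\nu\Dc=\Oc(\varepsilon)$ and $\nu\Dc'=\Oc(\varepsilon^2)$.
\end{lemma}

\begin{proof}
We first show that the law of $\z=\sum_{t\in J}\w_t'$ is $\Oc(1)$ whenever the $\w_t'$ are independent, each with law $\mu_t$ or $\nu_t$. Let $\sigma=\sum_t\|\w_t'\|^2$. We have $1+\sigma\le(1+\sigma-\|\w_t'\|^2)(1+\|\w_t'\|^2)$, and the two factors are independent. So \eqref{e:w} gives
\[
\E\Big[(1+\sigma)^k\sum_t\w_t'\w_t'^\top\Big]\preceq C_k\,\E[(1+\sigma)^k]\,\I/m .
\]
Taking traces shows, by induction on $k$, that each moment of $\sigma$ is $O(1)$. By symmetry we may multiply the $\w_t'$ by random signs. Cauchy--Schwarz and Khintchine--Kahane then give $\E(1+\|\z\|)^{2k}=O(1)$ and, for unit $\a$,
\[
\E[(1+\|\z\|)^{2k}(\a^\top\z)^2]\le C_k\,\E\Big[(1+\sigma)^k\sum_t(\a^\top\w_t')^2\Big]=O(1/m).
\]

Next, let $r\ge1$ and let $\w$ have law $\mu_t$ or $\nu_t$. The Taylor term of degree $2r$ and the Taylor remainder $\E\int_0^1\frac{(1-u)^{2r-1}}{(2r-1)!}\partial_\w^{2r}f(u\w)\,du$ are both $\Oc_t(\varepsilon^{r-1})$. To see this, take all $\v_l=\w/\|\w\|$, put the factor $\|\w\|^{2r}$ into the measure, and apply \eqref{e:w}. Terms of odd degree vanish. Hence $\Dc_t=\Oc_t(\varepsilon)$ and $\Dc_t'=\Oc_t(\varepsilon^2)$, and \eqref{e:rules} gives the sizes of $\nu\Dc$ and $\nu\Dc'$. It also gives
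\[
\nu_t\Dc_t=(1+\nu_t^{(2)})\Dc_t+\Oc_t(\varepsilon^3),\qquad\nu_t\Dc_t'=\Dc_t'+\Oc_t(\varepsilon^3),
\]
and so $\mu_t-\nu_t=\nu_t(\Dc_t+\Dc_t')+\Oc_t(\varepsilon^3)$. For $\chi_t=\mu_1\cdots\mu_t\nu_{t+1}\cdots\nu_T$, this means
\[
\chi_t-\chi_{t-1}=\chi_{t-1}(\Dc_t+\Dc_t')+\Oc(1)\,\Oc_t(\varepsilon^3).
\]
Summing gives $\chi_t=\nu+\Oc(\varepsilon)$. Substituting this on the right and summing again gives $\chi_t=\nu+\nu\sum_{t'\le t}\Dc_{t'}+\Oc(\varepsilon^2)$. One more substitution gives the claim for $\chi_T=\mu$.
\end{proof}

\subsection{Interaction between rows}

Fix $\M\succ0$. For $J\subseteq[j]=\{1,\dots,j\}$, let $\Rb_J=(\M+\sum_{i\in J}\z_i\z_i^\top)^{-1}$.

\begin{lemma}\label{l:rows}
Let $j\le3$. Suppose that $\Lambda_i=\Oc(\varepsilon^{r_i})$ acts on $\z_i$ and vanishes on constants, for each $i\in[j]$. Then, for an absolute constant $L$,
\[
\|(\Lambda_1\otimes\cdots\otimes\Lambda_j)\Rb_{[j]}\|\le C(1+\|\M^{-1}\|)^L\,m^{-j}\varepsilon^{r_1+\dots+r_j}.
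\]
The same bound holds for the derivative of this matrix with respect to $\M$ in the direction $\I$.
\end{lemma}

\begin{proof}
An \emph{$i$-letter} is $\Z_i=\z_i\z_i^\top$ or one of its directional derivatives. A \emph{word} is a product of letters and resolvents $\Rb_J$. A word is \emph{$i$-framed} if it involves $\z_i$, and the first and last factors that involve $\z_i$ are $i$-letters. These two factors may coincide. For $i\in J$ and $J'=J\setminus\{i\}$, the resolvent identity gives
\[
\Rb_J=\Rb_{J'}-\Rb_{J'}\Z_i\Rb_{J'}+\Rb_{J'}\Z_i\Rb_J\Z_i\Rb_{J'} .
\]
Starting from $\Rb_{[j]}$, apply this for $i=1,\dots,j$ in turn, once to each resolvent that involves $\z_i$. After round $i$, each word is either $i$-framed or free of $\z_i$, and later rounds preserve this. Words free of $\z_i$ are annihilated by $\Lambda_i$. Differentiation preserves framing, since $\partial\Rb_J=-\Rb_J(\partial\Z_i)\Rb_J$ for $i\in J$, and since the derivative in the direction $\I$ is $-\Rb_J^2$. So it suffices to bound the integral of one word, of bounded length and framed for every $i$, against a product of measures $\pi^{(i)}$ from the representations of the $\Lambda_i$.

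A letter has one of the forms $\z\z^\top$, $\z\v_l^\top+\v_l\z^\top$, or $\v_l\v_{l'}^\top+\v_{l'}\v_l^\top$ with $l\ne l'$. Divide each letter by $2(1+\|\z\|)^2$, and move these factors into the measures. Every $i$-letter $\Z$ then satisfies
\[
\|\Z\|\le1,\qquad\pm\Z\preceq\Gam,\qquad\Z^2\preceq\Gam,\qquad\text{where}\quad\int\Gam\,d|\pi^{(i)}|\preceq\beta_i\I,\quad\beta_i=O(\varepsilon^{r_i}/m).
\]
Apply the word to a unit vector from right to left. Introduce the variables of row $i$ at the rightmost $i$-letter, and integrate them out after the leftmost one. By framing, every factor depends only on variables that are present when it is applied. We measure the current vector-valued function in the $L^2$ space of the product of the measures $|\pi^{(i)}|$ of the rows that are present.

Introducing row $i$ is the map $\a\mapsto\Z(\cdot)\a$ from $\R^d$ to $L^2(|\pi^{(i)}|;\R^d)$, which has norm at most $\sqrt{\beta_i}$. Integrating it out is the map $\h\mapsto\int\Z\h\,d\pi^{(i)}$, which has norm at most $\sqrt{\beta_i}$ by duality. If there is only one $i$-letter, it contributes $\|\int\Z\,d\pi^{(i)}\|\le\beta_i$. These bounds hold for each value of the other variables, and hence in the product space. Every other letter has norm at most $1$, and every resolvent has norm at most $\|\M^{-1}\|$. Multiplying the bounds proves the lemma.
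\end{proof}

\subsection{Gaussian matrices with shifted rows}

Let $\G\in\R^{m\times d}$ have i.i.d.\ $\mathcal N(0,1/m)$ entries. Define
\[
F_d(\w,\w')=\tfrac{m-d-1}m\,\E(\X^\top\X)^{-1},\qquad\X=\G+\e_1\w^\top+\e_2\w'^\top,
\]
and $F_d(\w)=F_d(\w,0)$. This function is equivariant: $F_d(\O\w,\O\w')=\O F_d(\w,\w')\O^\top$ for orthogonal $\O$. By \eqref{e:gauss}, applied to the unshifted rows, we may take any bounded number of derivatives under the expectation.

\begin{lemma}\label{l:shift}
If $\w,\w'$ are supported on the first $j$ coordinates, then $F_d(\w,\w')=F_j(\w,\w')\oplus\I_{d-j}$. Moreover,
\[
F_d(\w)=\I+\sum_{k\ge1}(-1)^ka_k\|\w\|^{2k-2}\w\w^\top,\qquad a_k=\frac{m^k}{m(m+2)\cdots(m+2k-2)} .
\]
\end{lemma}

\begin{proof}
Split $\X=[\X_1,\X_2]$ after column $j$. Each column of $\X_2$ is a centered Gaussian vector independent of the other columns. Flipping its sign shows that the corresponding off-diagonal entries of $F_d$ vanish. The corresponding diagonal entry of $(\X^\top\X)^{-1}$ is the inverse squared distance from this column to the span of the others. It is distributed as $m/\chi^2_{m-d+1}$, which has mean $\gamma$.

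The upper left block of $(\X^\top\X)^{-1}$ is $(\X_1^\top\mathbf\Pi\X_1)^{-1}$, where $\mathbf\Pi$ projects onto the orthogonal complement of the range of $\X_2$. This projection is uniformly distributed and independent of $\X_1$. By rotation invariance, the conditional mean of the block given $\X_1$ is a fixed multiple of $(\X_1^\top\X_1)^{-1}$. So the block of $F_d$ is a fixed multiple of $F_j$, and the multiple is $1$ because both equal $\I$ at the origin.

By equivariance it remains to compute $F_1(w)$. Here $m\|\X\|^2$ is noncentral chi-squared, so it is distributed as $\chi^2_{m+2J}$ with $J$ Poisson of mean $mw^2/2$. Thus
\[
F_1(w)=\E\,\frac{m-2}{m-2+2J}=(m-2)\int_0^1u^{m-3}e^{-mw^2(1-u^2)/2}\,du .
\]
Expanding the exponential and evaluating the beta integrals gives the series.
\end{proof}

\subsection{Proof of Theorem \ref{t:expansion}(b)}

Take $\H_k$ and $\lambda$ from Appendix~\ref{a:structural}, with $L$ at least the constant of Lemma~\ref{l:rows}. Let $\Delta$ denote the forward difference in $k$. Then
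\[
\Delta^j\H_k=\E\big[(\mu-\nu)^{\otimes j}\Rb_{[j]}\big],
\]
where $\M$ is $\lambda\I$ plus a hybrid with $k$ sketch rows and $m-j-k$ Gaussian rows. Lemmas~\ref{l:edgeworth} and~\ref{l:rows}, with \eqref{e:ridge}, give $\Delta^3\H_k=O(\varepsilon^3/m^3)$ for all $k$. By Newton's forward difference formula,
\[
\H_m=\H_0+m\Delta\H_0+\tbinom m2\Delta^2\H_0+O(\varepsilon^3).
\]
Insert $\mu-\nu=\nu\Dc+\nu\Dc'+\Oc(\varepsilon^3)$, in which all three terms vanish on constants. By Lemma~\ref{l:rows}, at a cost of $O(\varepsilon^3)$ we may keep only $\nu\Dc+\nu\Dc'$ in the first difference, and only $(\nu\Dc)^{\otimes2}$ in the second. In these terms all other rows are Gaussian. So \eqref{e:gauss} and the derivative bound of Lemma~\ref{l:rows} let us remove the ridge at a cost of $O(\lambda)$. Using \eqref{e:ridge} and \eqref{e:ends}, we conclude that
\begin{equation}\label{e:full}
\bar\Q=\I+m\,\Dc F_d+\K'+O(\varepsilon^3+e^{-cm}),\qquad\K'=m\,\Dc'F_d+\tbinom m2(\Dc\otimes\Dc)F_d=O(\varepsilon^2).
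\end{equation}
The functional $\Dc$ sees only the quartic part of $F_d(\w)$, which is $\frac m{m+2}\|\w\|^2\w\w^\top$. Under $\nu_t$, the mean of $\|\w\|^2\w\w^\top$ is $(\tr\Sig_t)\Sig_t+2\Sig_t^2$. Since $\w_t=\z_t/\sqrt m$, we get $m\,\Dc F_d=\K/(m+2)$. \qed

\section{Sharp rates and lower bounds}

Write $\gap(\C)=\lambda_{\max}(\C)-\lambda_{\min}(\C)$. We first check that a gap in $\bar\Q$ cannot be hidden by changing the scaling or the event.

\begin{lemma}\label{l:gap}
In the setting of Theorem~\ref{t:structural}, suppose that $(\gamma'\A^\top\S^\top\S\A)^{-1}$ is $(\epsilon,\delta)$-unbiased for $(\A^\top\A)^{-1}$, for some $\gamma'>0$. Then $\gap(\bar\Q)=O(\epsilon+\delta+(\kappa/m)^3+e^{-cm})$.
\end{lemma}

\begin{proof}
Put $\xi=\epsilon+\delta+\delta_0$, which we may assume is small. Let $\Ec'$ be the event for $\gamma'$, and let $\Z=\E[\M_m^{-1}\mathbf 1_{\Ec\cap\Ec'}]$. Since $\M_m^{-1}/\gamma'$ is bounded on $\Ec'$, we have $\Z/\gamma'=\I+O(\xi)$. Since $\M_m^{-1}$ is bounded on $\Ec$, we have $\Z/\gamma=\bar\Q+O(\xi)$. Hence $\gamma'/\gamma=O(1)$ and $\bar\Q=(\gamma'/\gamma)\I+O(\xi)$. Now use \eqref{e:ridge}.
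\end{proof}

\subsection{Proof of Theorem \ref{t:sharp}}

The rows are $(2d/s)$-spread, and the hypotheses give $e^{-cm}\le(d/N)^3$. Since $|l_i/p_i-d|\le\eta d$, formula \eqref{e:Kless} gives $\K=-\frac2s\I+O(\eta d/s)$. Part (a) now follows from Theorems~\ref{t:structural} and~\ref{t:expansion}.

For part (b), by Lemma~\ref{l:gap} it suffices to find an example with $\gap(\bar\Q)=\Omega(\epsilon_*)$. Let $C_1$ be a large constant.

\paragraph{Case 1: $\eta\ge C_1d/N$.}
Take $\A=\I_d$, $p_1=(1+\eta/2)/d$, $p_2=(1-\eta/2)/d$, and $p_i=1/d$ for $i>2$. By \eqref{e:Kless}, $\gap(\K)\ge\eta d/s$. So $\gap(\bar\Q)\ge\frac{\eta d}{s(m+2)}-O(d^2/N^2)=\Omega(\epsilon_*)$.

\paragraph{Case 2: $\eta<C_1d/N$.}
Now $\epsilon_*=O(d^2/N^2)$. We take $p_i=l_i/d$, so that $\K$ is scalar, meaning a multiple of $\I$. We compute the term $\K'$ of \eqref{e:full} modulo scalar matrices. All the $\mu_t$ are equal, with $\Sig_t=\I/N$ and $\|\w_t\|^2=d/N$. Hence $\E[\|\w\|^{2k}\w\w^\top]$ is scalar for every $k$, under both $\mu_1$ and $\nu_1$.

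The functional $\nu_1^{(2)}$ is a multiple of the Laplacian, which preserves the span of the polynomials $\|\w\|^{2k}\I$ and $\|\w\|^{2k}\w\w^\top$. So $\Dc_1'F_d$ is scalar. The other terms of $\K'$ have the form $(\Dc_1\otimes\Dc_1)f$, with $f=F_d(\w+\w')$ or $f=F_d(\w,\w')$. They depend only on the part of $f$ of degree four in each of $\w$ and $\w'$.

By the first fundamental theorem for the orthogonal group, an invariant polynomial in $(\w,\w',\a)$ is a polynomial in their inner products. This expression is unique for $d\ge3$. Apply this to the part of $\a^\top f\a$ of bidegree $(4,4)$, and write $\omega=\w^\top\w'$. That part of $f$ is then an invariant multiple of $\I$ plus a linear combination of
\[
\|\w\|^2\|\w'\|^4\w\w^\top,\quad\omega^2\|\w'\|^2\w\w^\top,\quad\omega\|\w\|^2\|\w'\|^2(\w\w'^\top+\w'\w^\top),\quad\omega^3(\w\w'^\top+\w'\w^\top),
\]
and of the first two with $\w,\w'$ exchanged. Let $b(f)$ be the coefficient of the last one. Draw $\w$ and $\w'$ independently, each from $\mu_1$ or $\nu_1$. All terms but the last have scalar means. So does the last if one vector, say $\w'$, is Gaussian, because then $\E_{\w'}[\omega^3\w']=3N^{-2}\|\w\|^2\w$. Thus, modulo scalars,
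\[
(\Dc_1\otimes\Dc_1)f\equiv2b(f)\,\T,\qquad\T=\E_{\mu_1\otimes\mu_1}[\omega^3\w\w'^\top]=\frac{d^2}{N^4}\sum_{i,j}\frac{P_{ij}^3}{l_il_j}\u_i\u_j^\top .
\]

For $f=F_d(\w+\w')$, Lemma~\ref{l:shift} gives $b(f)=8a_4>0$. For $f=F_d(\w,\w')$, the same lemma shows that $b(f)$ equals $b_m:=b(F_3)$, which depends only on $m$. As $m\to\infty$ in dimension three, $\G^\top\G\to\I$ and the first two rows of $\G$ tend to $0$ in probability. The bound \eqref{e:gauss} gives uniform integrability. So the derivatives of $F_3$ of order eight at the origin converge to those of $(\I+\w\w^\top+\w'\w'^\top)^{-1}$. The part of degree eight of this limit is $(\w\w^\top+\w'\w'^\top)^4$, for which $b=1$. Hence $b_m\ge1/2$ for $m\ge C$, and
\[
\K'\equiv\beta\,\T,\qquad\beta=2\Big(8a_4\,m\tbinom s2+b_m\tbinom m2s^2\Big)\ge N^2/4 .
\]

Finally, take $\A=\I_{d-2}\oplus\U_0$, where the columns of $\U_0\in\R^{3\times2}$ form an orthonormal basis of the complement of the all-ones vector $\mathbf 1$. On the first block, $\T=d^2N^{-4}\I$. On the second block, $\P=\I-\frac13\mathbf 1\mathbf 1^\top$ and $l_i=\frac23$. There the matrix with entries $P_{ij}^3/(l_il_j)$ is $\frac34\I-\frac1{12}\mathbf 1\mathbf 1^\top$, so $\T=\frac34d^2N^{-4}\I$. By \eqref{e:full},
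\[
\gap(\bar\Q)\ge\frac{d^2}{16N^2}-O\Big(\frac{d^3}{N^3}\Big)=\Omega(\epsilon_*).
\]
This completes the proof. \qed

\subsection{Proof of Theorem \ref{t:lower}}

For (a) and (c), take $\A=\I_{d-1}\oplus\frac1{\sqrt2}(1,1)^\top$, so that $\sum_il_i\u_i\u_i^\top=\diag(1,\dots,1,\frac12)$. The dense sign sketch is the case $\zeta=m$. By \eqref{e:Kind} and Theorem~\ref{t:expansion},
\[
\gap(\bar\Q)\ge\frac{|m/\zeta-3|}{2(m+2)}-O(\zeta^{-2}).
\]
Both for $\zeta=m$ and for $\zeta\le m/4$ we have $|m/\zeta-3|\ge m/(4\zeta)$, so the gap is $\Omega(1/\zeta)$.

For (b), a sum of $b_i$ independent standard Gaussians is distributed as $\sqrt{b_i}$ times one standard Gaussian. So the row has the law of a $d$-LESS row with Gaussians in place of the signs. Take the example of Case~1 with $\eta=1$. The row is $2$-spread, and \eqref{e:Kless} gives $\gap(\K)\ge3$. Hence $\gap(\bar\Q)\ge3/(m+2)-O(m^{-2})$. In all three cases, Lemma~\ref{l:gap} completes the proof. \qed

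\end{document}
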